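\documentclass[preprint,a4paper,showkeys,11pt,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\rb}{\bm{b}}
\newcommand{\rx}{\bm{x}}
\newcommand{\hx}{\hat{\bm{x}}}

\begin{document}

\title{Photoproduction of $J/\Psi$ in oxygen--oxygen collisions at all centralities without an effective photon flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate coherent $J/\Psi$ photoproduction in oxygen--oxygen ($OO$) collisions at the LHC from the vector production amplitude, with no model for an effective photon flux. For identical spherical nuclei we prove that the $p_T$-integrated interference between the two emitters sums to zero over impact parameters, and that at midrapidity it is non-negative in every centrality interval starting at 0\%. It doubles the yield in head-on collisions, where scalar treatments give zero. For oxygen we obtain the cross section in closed form, including a finite centrality resolution. At midrapidity the interference raises the 0--10\% yield by 38\% and lowers the 50--70\% yield by 10\%. For a transparent overlap region, the 50--70\% and 70--90\% cross sections are 4.2\% and 3.4\% of the ultraperipheral one. These ratios change by less than 2\% when nuclear shadowing is varied from none to a factor of two. We also bound the effect of any absorption or loss of coherence confined to the overlap region.
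\end{abstract}

\keywords{$J/\Psi$ photoproduction; Peripheral collisions; Interference}

\maketitle

\section{Introduction}

Nuclear collisions at RHIC and the LHC create a quark--gluon plasma where the ions overlap~\cite{Busza}. The same ions carry strong electromagnetic fields, and in ultraperipheral collisions (UPCs) these fields probe the nuclear gluon distribution through vector meson photoproduction~\cite{upc}. The two kinds of process also occur together: coherent $J/\Psi$ photoproduction has been observed in $AuAu$ and $PbPb$ collisions with nuclear overlap~\cite{ALICE1,STAR,LHCb,ALICE2}. The $OO$ run at $\sqrt{s_{NN}}=5.36$~TeV opens this subject to light nuclei. Centrality-dependent hadron data~\cite{CMSOO} and predictions for UPCs~\cite{MRSSZ} are already available.

Two approaches are used when the nuclei overlap. The first multiplies a photonuclear cross section by an effective photon flux~\cite{KGS,GDM,CGGM25}. In this way da Costa, Giannini, Gon\c{c}alves and Moreira~\cite{CGGM} obtained the first predictions for $OO$ collisions, in the 50--70\% and 70--90\% classes. Their four flux models differ by up to 34\% at central rapidity, and they proposed the $PbPb/OO$ ratio to choose among them. They omitted the interference between the two emitters~\cite{KN}, and left a realistic centrality definition and the more central classes for future work. The second approach adds amplitudes. Zha {\it et al.}~\cite{Zha18,Zha19} applied it to heavy nuclei, using two scalar amplitudes of opposite sign. They found that the interference reduces the yield in central collisions and removes it at zero impact parameter and midrapidity~\cite{Zha18}. Amplitudes that keep the photon polarization were later used for angular and momentum distributions~\cite{Xing,Zha21,MSS,Wu}, and the resulting asymmetry has been measured in hadronic $PbPb$ collisions~\cite{CMSpol}.

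In this paper we take the polarized amplitude from that literature and derive its consequences for the $p_T$-integrated yield. We show that the interference only redistributes the yield among centrality classes, and that in central collisions its sign is opposite to the one found in Ref.~\cite{Zha18}. We then bound the effect of the overlap region and solve the oxygen case analytically. To our knowledge the positivity of the cumulative interference, the bound and the closed forms are new. They replace the four flux models of Ref.~\cite{CGGM} by a single prediction, and extend it to all centralities.

Section~\ref{sec:form} sets up the amplitude, proves three general properties and derives the formulas for oxygen. Section~\ref{sec:res} evaluates them at central rapidity, examines their uncertainties and compares them with Ref.~\cite{CGGM}. Section~\ref{sec:sum} collects the conclusions and the limitations.

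\section{Formalism}
\label{sec:form}

We use the equivalent photon approximation for nuclei on straight trajectories. We assume smooth spherical densities, helicity conservation in the $\gamma\to J/\Psi$ transition and full longitudinal coherence. At transverse distance $x$ from a nucleus with charge form factor $F$, the photon spectrum is~\cite{upc}
\begin{equation}
\omega N(\omega,x)=\frac{Z^2\alpha}{\pi^2}\,\varepsilon^2(x)\,,\qquad
\varepsilon(x)=\int_0^\infty dq\,q^2J_1(qx)\,\frac{F(q^2+k^2)}{q^2+k^2}\,,
\label{eq:eps}
\end{equation}
where $k=\omega/\gamma_L$ and $\gamma_L$ is the Lorentz factor. The photon is polarized along the radial unit vector $\hx$. We assume that the field points outward, $\varepsilon\ge0$. For $k\to0$ this holds for any non-negative charge density, since $x\varepsilon(x)$ is then the fraction of the charge inside a cylinder of radius $x$.

Place nucleus 1 at the origin and nucleus 2 at $\rb$, and let $\rx_1=\rx$ and $\rx_2=\rx-\rb$. For a meson of rapidity $y$, nucleus $i$ emits a photon of energy $\omega_{1,2}=(m_\Psi/2)e^{\pm y}$ with field $\varepsilon_i$. The photon converts on the other nucleus with a profile $\Gamma_i$, which is the dipole--nucleus amplitude integrated with the overlap of the photon and meson wave functions~\cite{KMW}. We write
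\begin{equation}
\Gamma_i(x)=\sqrt{\sigma_i}\,e^{i\chi_i}f_i(x)\,,\qquad f_i\ge0\,,\qquad \int d^2x\,f_i^2=1\,,
\end{equation}
where $\sigma_i$ is the coherent photonuclear cross section at the energy $\omega_i$ and the phase $\chi_i$ is independent of $x$. The amplitude to produce the meson at $\rx$ is a transverse vector~\cite{Xing,Zha21,MSS,Wu},
\begin{equation}
\bm{M}=\bm{M}_1+\bm{M}_2=\frac{Z\sqrt{\alpha}}{\pi}
\Big[\hx_1\,\varepsilon_1(x_1)\,\Gamma_1(x_2)+\hx_2\,\varepsilon_2(x_2)\,\Gamma_2(x_1)\Big]\,.
\label{eq:amp}
\end{equation}
The relative sign is fixed by the reflection $z\to-z$. This reverses the motion of the emitter and leaves transverse vectors unchanged, so the two terms must have the same form. At $y=0$ they are exchanged, with a change of sign, by $\rx\to\rb-\rx$. Hence $\int d^2x\,\bm{M}=0$, which is the known zero at $p_T=0$~\cite{KN}.

The amplitude at fixed $p_T$ is the Fourier transform of $\bm{M}$. By Parseval's identity, the cross section summed over $p_T$ and polarizations is
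\begin{equation}
\frac{d\sigma}{d^2b\,dy}=\int d^2x\,|\bm{M}|^2
=\frac{Z^2\alpha}{\pi^2}\Big[\sigma_1K_1(b)+\sigma_2K_2(b)+2\sqrt{\sigma_1\sigma_2}\,\cos\chi\; I(b)\Big]\,,
\label{eq:dsig}
\end{equation}
with $\chi=\chi_1-\chi_2$ and
\begin{equation}
K_i(b)=\int d^2x\,\varepsilon_i^2(x_1)f_i^2(x_2)\,,\qquad
I(b)=\int d^2x\,g_1(x_1)\,g_2(x_2)\;\hx_1\cdot\hx_2\,.
\label{eq:KI}
\end{equation}
Here $g_1=\varepsilon_1f_2$ and $g_2=\varepsilon_2f_1$ are non-negative.

Equation~(\ref{eq:KI}) leaves no freedom in the flux: it is averaged with the weight $f^2$, as in Ref.~\cite{Zha19}. The models $N^{(0)},\dots,N^{(3)}$ of Ref.~\cite{CGGM} are approximations to this average. A point target gives $N^{(0)}$ and a uniform disk of radius $R$ gives $N^{(1)}$. If the overlap region is removed from the disk, an area $A_{\rm eff}$ remains, and each direct term becomes $\omega N^{(2)}\sigma_i=\omega N^{(3)}\sigma_i(b)$. Here $\sigma_i(b)=\sigma_iA_{\rm eff}/\pi R^2$ is the spectator cross section. Ref.~\cite{CGGM} multiplies all four fluxes by the spectator cross section. For a disk, only the product with $N^{(3)}$~\cite{GDM} then agrees with Eq.~(\ref{eq:KI}), and the product with $N^{(2)}$ removes the overlap twice.

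As usual, we take the hadronic activity and the photoproduction to be independent at fixed $b$~\cite{BKN}. Let $P_c(b)$ be the probability that a collision falls in the centrality interval from 0 to $c$. For now we require only that $P_c$ does not increase with $b$ and tends to zero at large $b$. The cumulative cross section is
\begin{equation}
\frac{d\sigma_{0-c}}{dy}=C\Big[\sigma_1\Lambda_1+\sigma_2\Lambda_2+2\sqrt{\sigma_1\sigma_2}\,\cos\chi\;J\Big]\,,\qquad C=\frac{Z^2\alpha}{\pi}\,,
\label{eq:class}
\end{equation}
where
\begin{equation}
\Lambda_i=\frac1\pi\int d^2b\,P_c\,K_i\,,\qquad J=\frac1\pi\int d^2b\,P_c\,I\,.
\end{equation}
We denote the differences between the two boundaries of a class by $\Delta\Lambda_i$ and $\Delta J$. The UPC class has the weight $1-P_1$ and includes events with electromagnetic breakup. The following properties hold for any form factor, profile and centrality estimator that satisfy the assumptions above. They therefore apply to $PbPb$ and $AuAu$ collisions as well.

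\begin{enumerate}
\item {\it Sum rule.} In an integral over all $\rb$, the variables $\rx_1$ and $\rx_2$ are independent. Therefore
\begin{equation}
\int d^2b\,K_i=\int d^2x\,\varepsilon_i^2\,,\qquad
\int d^2b\,I=\Big(\int d^2x\,g_1\hx\Big)\cdot\Big(\int d^2x\,g_2\hx\Big)=0\,.
\label{eq:sum}
\end{equation}
The sum over all classes, including UPCs, contains neither the shape of the target nor the interference. The second relation is the nuclear counterpart of the cancellation of the interference after azimuthal integration in $pp$ collisions at Born level~\cite{SS}.

\item {\it Sign of the interference.} Let $\mathcal{T}(r,r',b)$ be the area of the triangle with sides $r$, $r'$ and $b$, and set it to zero if there is no such triangle. Then
\begin{equation}
\frac1\pi\int_{b'<b}d^2b'\,I(b')=8\int_0^\infty dr\int_0^\infty dr'\,g_1(r)\,g_2(r')\,\mathcal{T}(r,r',b)\;\ge\;0\,.
\label{eq:tri}
\end{equation}
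To prove this, write $g_i\hx=-\nabla h_i$ with $h_i(x)=\int_0^\infty dr\,g_i(r)\,\theta(r-x)$. An integration by parts gives $I=-\nabla_b^2H$, where
\begin{equation}
H(b)=\int d^2x\,h_1(x_1)h_2(x_2)=\int dr\,dr'\,g_1(r)\,g_2(r')\,\mathcal{A}(r,r',b)
\end{equation}
and $\mathcal{A}$ is the common area of two disks of radii $r$ and $r'$ at distance $b$. By Gauss's theorem, the left side of Eq.~(\ref{eq:tri}) equals $-2bH'(b)$. The derivative $-\partial_b\mathcal{A}$ is the length of the common chord of the two circles, and vanishes if they do not cross. This length is twice the height of the triangle over the side $b$, namely $4\mathcal{T}/b$. Equation~(\ref{eq:tri}) follows.

A non-increasing $P_c$ is a positive superposition of step functions, so
\begin{equation}
J\ge0\quad\text{for every }c\,.
\label{eq:pos}
\end{equation}
By Eq.~(\ref{eq:sum}), the same amount is missing from the rest of the events. For $\cos\chi>0$, and in particular at $y=0$, the interference thus moves yield toward central collisions. At $b=0$ and $y=0$ one has $\bm{M}_1=\bm{M}_2$ at every point, and the yield is twice the sum of the direct terms. The proof also covers a spectator cut $\theta(x-R)$, or any non-negative radial factor, multiplying $\varepsilon_i$.

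Scalar amplitudes of opposite sign~\cite{Zha18,Zha19} amount to setting $\hx_1\cdot\hx_2=-1$. This is correct on the segment joining the two centers, but at $b=0$ the product is $+1$ everywhere. The replacement makes $I$ negative at all $b$ and violates Eq.~(\ref{eq:sum}).

\item {\it Bound on the effect of the overlap region.} Suppose that the hadronic collision multiplies $\bm{M}_i$ by a factor $s_i(\rx)$. The factors may be complex, may depend on $\rb$ and may fluctuate from event to event. We require that $|s_i|\le1$, and that $s_i=1$ unless both $x_1<R$ and $x_2<R$. This covers dissociation in the plasma and loss of coherence inside that region. There, both $|\bm{M}_1+\bm{M}_2|^2$ and $|s_1\bm{M}_1+s_2\bm{M}_2|^2$ lie between 0 and $2|\bm{M}_1|^2+2|\bm{M}_2|^2$, so their difference is bounded by the last quantity. The region is contained in the disk of radius $R$ around either emitter. Hence the cross section $d\sigma^{(s)}/dy$ of any class satisfies
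\begin{equation}
\left|\frac{d\sigma^{(s)}}{dy}-\frac{d\sigma}{dy}\right|\le2C\,\big(\sigma_1\Delta L_1+\sigma_2\Delta L_2\big)\,,
\label{eq:bound}
\end{equation}
where $L_i$ is $\Lambda_i$ with $\varepsilon_i^2$ replaced by $\varepsilon_i^2\,\theta(R-x)$. If $s_1=s_2$, the cross section cannot increase.
\end{enumerate}

We now specialize to oxygen. We use the harmonic oscillator density $\rho\propto(1+\zeta r^2/a^2)e^{-r^2/a^2}$, with $a=1.833$~fm and $\zeta=1.544$~\cite{DeVries,Loizides}. From here on lengths are in units of $a$ unless a unit is shown, and $u=x^2$. The form factor is $F(q^2)=(1-\beta q^2/4)e^{-q^2/4}$, with $\beta=\zeta/(1+3\zeta/2)=0.4656$. Inserting $e^{-Q^2/4}/Q^2=\int_{1/4}^\infty d\tau\,e^{-\tau Q^2}$ with $Q^2=q^2+k^2$ in Eq.~(\ref{eq:eps}), and setting $\lambda=1/4\tau$, we find
\begin{equation}
\varepsilon(x)=x\int d\mu(\lambda)\,e^{-\lambda u}\,,\qquad
\int d\mu(\lambda)\,h(\lambda)\equiv\int_0^1d\lambda\,e^{-k^2/4\lambda}h(\lambda)-\beta e^{-k^2/4}h(1)\,.
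\label{eq:mu}
\end{equation}
At $k=0$ this is $x\varepsilon=1-(1+\beta u)e^{-u}$.

For the target we take
\begin{equation}
f(x)=\frac{(1+\kappa u)\,e^{-u}}{\sqrt{\pi n_\kappa}}\,,\qquad n_\kappa=\frac12+\frac\kappa2+\frac{\kappa^2}{4}\,.
\label{eq:prof}
\end{equation}
Without shadowing, $f$ is proportional to the thickness function $T$ and Eq.~(\ref{eq:prof}) is exact, with $\kappa=\zeta/(1+\zeta/2)=0.871$. Shadowing flattens the profile, and we model this by increasing $\kappa$. To calibrate it we match $\langle x^2\rangle$, weighted with $f^2$, to that of the Glauber profile $1-\exp[-\tau_0T(x)/T(0)]$. The values $\kappa=1.2$ and $1.5$ correspond to $\tau_0\simeq0.55$ and $0.95$, which reduce the photonuclear cross section by factors of 0.68 and 0.53. Our default is $\kappa=1.2$.

The event activity fluctuates at fixed $b$~\cite{Das}. We model this by letting it be a decreasing function of $|\rb+\bm{\xi}|$, where $\bm{\xi}$ is a Gaussian random vector. With $G_w(\rx)=e^{-x^2/w}/\pi w$,
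\begin{equation}
P_c(b)=\int d^2\xi\;G_{\delta^2}(\bm{\xi})\,\theta\big(t-|\rb+\bm{\xi}|^2\big)\,,\qquad t=c\,b_0^2\,,\qquad \pi b_0^2=\sigma_{\rm in}\,.
\label{eq:Pc}
\end{equation}
This function decreases with $b$ and integrates to $c\,\sigma_{\rm in}$. The Monte Carlo Glauber result $\sigma_{\rm in}=1.36\pm0.09$~b~\cite{Loizides} gives $b_0^2=12.9$. We estimate $\delta$ from the edge of the inelastic probability $P_1$, for which the distribution $-dP_1/db^2$ has variance $2b_0^2\delta^2$. In an optical Glauber model with overlap function $16^2G_w$, the same variance is $\pi^2w^2/6$. That model reproduces $\sigma_{\rm in}$ for $\sigma_{NN}=68$~mb and $w=9.3$~fm$^2$, which gives $\delta^2\simeq1.6$~fm$^2$. We take $\delta^2=1/2$, that is, $1.68$~fm$^2$.

With these inputs no further approximation is needed. Consider first the direct term,
\begin{equation}
\Lambda(t)=\int_0^\infty du\,\varepsilon^2\;{\rm Prob}\big(|\rx+\bm{\eta}|^2<t\big)\,,
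\label{eq:prob}
\end{equation}
where $\bm{\eta}$ is distributed as the convolution of $f^2$ with $G_{\delta^2}$. Since $uG_w=(w^2\partial_w+w)G_w$, and the widths of Gaussians add under convolution, this distribution is
\begin{equation}
\big(1+d_1\partial_V+d_2\partial_V^2\big)G_V\Big|_{V=1/2+\delta^2=1}\,,\qquad
d_1=\frac{\kappa(1+\kappa)}{4n_\kappa}\,,\qquad d_2=\frac{\kappa^2}{32n_\kappa}\,.
\end{equation}
For the Gaussian $G_1$, the probability in Eq.~(\ref{eq:prob}) is the noncentral $\chi^2$ distribution $\sum_{j\ge0}p_j(u)\sum_{n>j}p_n(t)$, with $p_n(t)=e^{-t}t^n/n!$. The heat equation $\partial_VG_V=\nabla^2G_V/4$ shows that $\partial_V$ acts on $\Lambda$ as $t\,\partial_t^2$. On a series $\sum_np_n(t)S_n$ this operator replaces $S_n$ by $(DS)_n=n(S_{n+1}-2S_n+S_{n-1})$. Therefore
\begin{equation}
\Lambda(t)=\sum_{n\ge1}p_n(t)\,\big[(1+d_1D+d_2D^2)S\big]_n\,,\qquad S_n=\sum_{j=0}^{n-1}m_j\,,
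\label{eq:Lam}
\end{equation}
where $S_0=0$ and
\begin{equation}
m_j=\int_0^\infty du\,\varepsilon^2p_j(u)=(j+1)\int\frac{d\mu(\lambda)\,d\mu(\lambda')}{(1+\lambda+\lambda')^{j+2}}\,.
\label{eq:mj}
\end{equation}
At $k=0$ the integral is elementary,
\begin{equation}
m_j=\frac{1-2^{1-j}+3^{-j}}{j}-2\beta\big(2^{-j-1}-3^{-j-1}\big)+\beta^2(j+1)\,3^{-j-2}\,,
\label{eq:mj0}
\end{equation}
with the first term equal to $\ln(4/3)$ for $j=0$. The quantity $L$ is given by the same series, with the $u$ integral in Eq.~(\ref{eq:mj}) restricted to $u<R^2$.

For the interference we use $\rx\,e^{-u/w}/w^2=-(\pi/2)\nabla G_w$. Two such fields, of widths $w$ and $w'$, contribute $-(\pi^2/4)\nabla^2G_{w+w'}$ to $I$. By Eq.~(\ref{eq:Pc}) and Gauss's theorem they contribute $\pi t\,e^{-t/W}/W^2$ to $J$, where $W=w+w'+\delta^2$. Equations~(\ref{eq:mu}) and (\ref{eq:prof}) then give
\begin{equation}
J(t)=\frac{1}{n_\kappa}\int d\mu_1(\lambda)\,d\mu_2(\lambda')\,(1-\kappa\partial_\lambda)(1-\kappa\partial_{\lambda'})\,
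\frac{w^2w'^2\,t\,e^{-t/W}}{W^2}\,,
\label{eq:Jk}
\end{equation}
with $w=1/(1+\lambda)$ and $w'=1/(1+\lambda')$. Equations~(\ref{eq:Lam}), (\ref{eq:mj}) and (\ref{eq:Jk}) hold for any photon energies. At $k=0$ one has $\sqrt{\pi n_\kappa}\,g=x\,\nu[e^{-u/w}/w^2]$, where
\begin{equation}
\nu[h]=\int_{1/2}^1h(w)\,dw+\kappa\,h(1)-e_1h(\tfrac12)-e_2h'(\tfrac12)\,,\qquad
e_1=\frac{\kappa+\beta+\kappa\beta}{4}\,,\qquad e_2=\frac{\kappa\beta}{16}\,.
\end{equation}
Let $\Phi(W)=WE_2(t/W)$, with $E_2$ the exponential integral. Then $\Phi'=e^{-t/W}$ and $\Phi''=t\,e^{-t/W}/W^2$. Applying $\nu$ to $\Phi''$ in both $w$ and $w'$, we obtain
\begin{equation}
J(t)=\frac{1}{n_\kappa}\Big[(Q_1^2\Phi)(2+\delta^2)-2(Q_1Q_2\Phi)(\tfrac32+\delta^2)+(Q_2^2\Phi)(1+\delta^2)\Big]\,,
\label{eq:J0}
\end{equation}
where $Q_1=1+\kappa\partial_W$ and $Q_2=1+e_1\partial_W+e_2\partial_W^2$.

The UPC class follows from the sum rule. For $k\ll1$ we split $\int du\,\varepsilon^2$ at a value $U$ with $1\ll U\ll1/k^2$. The inner part is $\ln U+\gamma_E-\ln2-\beta+\beta^2/4$, with $\gamma_E$ Euler's constant. In the outer part the field is that of a point charge, which gives $\ln(4/k^2U)-2\gamma_E-1$. The sum of all classes is thus
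\begin{equation}
\Lambda_\infty=2\ln\frac2k-1-\gamma_E-\ln2-\beta+\frac{\beta^2}{4}\,,
\label{eq:inf}
\end{equation}
and the UPC class has $\Delta\Lambda=\Lambda_\infty-\Lambda(b_0^2)$ and $\Delta J=-J(b_0^2)$.

\section{Results}
\label{sec:res}

At $y=0$ the two photonuclear cross sections are equal, and Eq.~(\ref{eq:class}) becomes
\begin{equation}
\frac{d\sigma}{dy}\Big|_{y=0}=2C\,\sigma_{\gamma O}\,(\Delta\Lambda+\Delta J)\,,\qquad 2C=0.297\,.
\label{eq:y0}
\end{equation}
At $\sqrt{s_{NN}}=5.36$~TeV we have $\gamma_L\simeq2880$ and $k=0.0050$, so that $\Lambda_\infty=9.30$. In the hadronic classes, setting $k=0$ causes an error of order $k^2b^2\ln(kb)$, or about 0.1\%. Table~\ref{tab:main} lists the values of Eqs.~(\ref{eq:Lam}), (\ref{eq:mj0}) and (\ref{eq:J0}); no simulation is involved. As an example, $c=0.7$ corresponds to $t=9.03$, where $\Lambda=1.517$ and $J=(0.1336-0.0827+0.0079)/1.46=0.040$.

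\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{||l|c|c|c|c|c|c|c||}
\hline\hline
Class & $\Delta\Lambda$ & $\Delta J$ & $\Delta\Lambda+\Delta J$ & $\mathcal{R}$ (\%) & $\Delta L$ (2.608 fm) & $\Delta L$ (3.3 fm) & $\sigma$ ($\mu$b)\\
\hline\hline
0--10\%   & 0.247 & $+0.094$ & 0.341 & 4.6 & 0.131 & 0.192 & 0.40--0.49\\
10--30\%  & 0.497 & $+0.020$ & 0.517 & 7.0 & 0.154 & 0.273 & 0.60--0.74\\
30--50\%  & 0.428 & $-0.039$ & 0.389 & 5.3 & 0.064 & 0.142 & 0.45--0.56\\
50--70\%  & 0.345 & $-0.035$ & 0.310 & 4.2 & 0.022 & 0.062 & 0.36--0.44\\
70--90\%  & 0.275 & $-0.021$ & 0.254 & 3.4 & 0.006 & 0.023 & 0.29--0.36\\
90--100\% & 0.117 & $-0.006$ & 0.110 & 1.5 & 0.001 & 0.005 & 0.13--0.16\\
\hline
UPC       & 7.39  & $-0.013$ & 7.38  & 100 & 0.001 & 0.006 & \\
\hline\hline
\end{tabular}
\caption{Direct and interference terms at $y=0$ in $OO$ collisions at 5.36~TeV, for a transparent overlap region. $\mathcal{R}$ is the ratio to the UPC cross section. An overlap region of the indicated radius $R$ changes $\Delta\Lambda+\Delta J$ by at most $2\Delta L$. The last column is the cross section for $|y|\le2$, normalized as described in the text.}
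\label{tab:main}
\end{table}

The interference raises the 0--10\% yield by 38\%. It lowers the 50--70\% and 70--90\% yields by 10\% and 8\%. The latter effect is larger than the whole difference between the $N^{(0)}$ and $N^{(3)}$ models in the 70--90\% class of Ref.~\cite{CGGM}, and no effective flux includes it.

Peripheral and ultraperipheral data have been combined before to extract photonuclear cross sections~\cite{Contreras}. Here we use their ratio $\mathcal{R}$ at $y=0$, in which $\sigma_{\gamma O}$ and the luminosity cancel. We find
\begin{equation}
\mathcal{R}_{50-70\%}=4.2\%\,,\qquad \mathcal{R}_{70-90\%}=3.4\%\,,\qquad \mathcal{R}_{0-100\%}=26\%\,.
\label{eq:R}
\end{equation}
Table~\ref{tab:var} shows the response to the inputs. Together with Eq.~(\ref{eq:bound}), it leads to the following conclusions.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{||l|c|c|c||}
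\hline\hline
Input & 0--10\% & 50--70\% & 70--90\%\\
\hline\hline
Default ($\kappa=1.2$) & 0.341 & 0.310 & 0.254\\
No shadowing ($\kappa=0.871$) & 0.331 & 0.315 & 0.256\\
Strong shadowing ($\kappa=1.5$) & 0.349 & 0.307 & 0.252\\
\hline
$\delta^2$ changed by $\pm50\%$ & $\mp0.011$ & $<0.001$ & $<0.001$\\
$\sigma_{\rm in}$ changed by $\pm0.09$ b & $\pm0.020$ & $\pm0.007$ & $\pm0.004$\\
\hline\hline
\end{tabular}
\caption{Dependence of $\Delta\Lambda+\Delta J$ on the inputs. The last two rows are first-order shifts.}
\label{tab:var}
\end{table}

\begin{itemize}
\item {\it Dipole amplitude and wave function:} They enter $\mathcal{R}$ only through the shape $f$. Across our range of profiles, over which $\sigma_{\gamma O}$ changes by almost a factor of two, the peripheral ratios stay within 2\% of their default values. For comparison, the $PbPb/OO$ ratio of Ref.~\cite{CGGM} varies by about 9\% among the dipole and wave function models used there.

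\item {\it Centrality:} The uncertainty of $\sigma_{\rm in}$ changes the peripheral ratios by about 3\%. The resolution enters through $\partial(\Lambda+J)/\partial\delta^2=t\,\partial_t^2(\Lambda+J)$, which is close to $-0.075$ at $c=0.5$, $0.7$ and $0.9$. A common change of $\delta$ therefore cancels in these classes. If $\delta^2$ differed by 20\% between the two boundaries of a class, the yield would shift by 2--3\%.

\item {\it Overlap region:} For the radius $R=2.608$~fm used in Ref.~\cite{CGGM}, no mechanism covered by Eq.~(\ref{eq:bound}) can change the 70--90\% yield by more than about 5\%, or the 50--70\% yield by more than about 14\%. For $R=3.3$~fm, which is close to $b_0/2$, the bounds are 18\% and 40\%. In central collisions the bound is weak, and the entries of Table~\ref{tab:main} are upper limits for any absorption that acts equally on the two amplitudes.
\end{itemize}

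Absolute cross sections require $\Sigma=\int_{-2}^2dy\,\sigma_{\gamma O}$. To use the same QCD input as Ref.~\cite{CGGM}, we infer it from the $N^{(0)}$ entries for 70--90\% in Table~I of that paper, which range from 0.274 to 0.340~$\mu$b. These entries equal $2C\,\Sigma\ln(9/7)$ times a correction that we estimate as 0.94. It is the product of 0.985 for the form factor, 0.96 for the spectator fraction and 0.993 for the finite photon energy. We obtain $\Sigma\simeq3.9$--$4.8~\mu$b, and the last column of Table~\ref{tab:main} is $2C\,\Sigma\,(\Delta\Lambda+\Delta J)$. This neglects the rapidity dependence of the field and of the relative weight of the interference, which we estimate to be effects of at most 2\% for $|y|\le2$. These estimates do not enter Eq.~(\ref{eq:R}).

For the bCGC dipole model with the Boosted Gaussian wave function, Ref.~\cite{CGGM} gives 0.298--0.400~$\mu$b in the 50--70\% class and 0.327--0.354~$\mu$b in the 70--90\% class, depending on the flux model. We find 0.44 and 0.36~$\mu$b. The ratio of the two classes does not depend on the normalization. It is 1.22 here, against 1.18, 1.04, 0.91 and 0.99 for $N^{(0)},\dots,N^{(3)}$.

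We can also adopt the physical assumptions of Ref.~\cite{CGGM}, namely spectator targets and no interference. The flux factor is then $\Delta\Lambda-\Delta L$ with $R=2.608$~fm. It equals 0.323 and 0.268 in the two classes, with ratio 1.20. The difference from the value 0.99 of the $N^{(3)}$ model is thus due to the geometry: the uniform disk is replaced by a diffuse profile, and the relation $c=b^2/4R^2$, which implies $\sigma_{\rm in}=0.85$~b, by Eq.~(\ref{eq:Pc}). These spectator values lie within 6\% of our transparent ones, while in the 0--10\% class they are smaller by a factor of three. Information on the overlap region should therefore be sought mainly in the more central classes.

\section{Summary}
\label{sec:sum}

We derived the centrality dependence of coherent $J/\Psi$ photoproduction from the polarized amplitude. The flux is fixed by the production profile. The $p_T$-integrated interference sums to zero over impact parameters and, at midrapidity, is constructive in every interval starting at 0\%. This holds for heavy nuclei too, and reverses the sign obtained for central collisions with scalar amplitudes. For oxygen we gave closed formulas for all centralities. They predict that the 50--70\% and 70--90\% cross sections at midrapidity are 4.2\% and 3.4\% of the ultraperipheral one, with little dependence on the QCD input and with a bounded correction from the overlap region.

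Equations~(\ref{eq:sum}), (\ref{eq:pos}) and (\ref{eq:bound}) are exact for the amplitude in Eq.~(\ref{eq:amp}). The numerical values also rely on the models in Eqs.~(\ref{eq:prof}) and (\ref{eq:Pc}). We neglected event-by-event fluctuations of the photoproduction amplitude and their correlation with the centrality estimator. The bound does not cover mechanisms that change the field outside the overlap region, such as emission by spectator protons alone. Our formulas include finite photon energies, but we evaluated them only at central rapidity, and we did not study the background from hadronic $J/\Psi$ production.

\begin{thebibliography}{99}

\bibitem{Busza} W.~Busza, K.~Rajagopal and W.~van der Schee, Ann. Rev. Nucl. Part. Sci. {\bf 68}, 339 (2018).

\bibitem{upc} A.~J.~Baltz {\it et al.}, Phys. Rept. {\bf 458}, 1 (2008); J.~G.~Contreras and S.~R.~Klein, arXiv:2607.18535.

\bibitem{ALICE1} J.~Adam {\it et al.} [ALICE], Phys. Rev. Lett. {\bf 116}, 222301 (2016).

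\bibitem{STAR} J.~Adam {\it et al.} [STAR], Phys. Rev. Lett. {\bf 123}, 132302 (2019).

\bibitem{LHCb} R.~Aaij {\it et al.} [LHCb], Phys. Rev. C {\bf 105}, L032201 (2022).

\bibitem{ALICE2} S.~Acharya {\it et al.} [ALICE], Phys. Lett. B {\bf 846}, 137467 (2023); ALICE Collaboration, arXiv:2409.11940.

\bibitem{CMSOO} CMS Collaboration, arXiv:2606.02285.

\bibitem{MRSSZ} H.~M\"antysaari, H.~Roch, B.~Schenke, C.~Shen and W.~Zhao, arXiv:2605.00454.

\bibitem{KGS} M.~K\l{}usek-Gawenda and A.~Szczurek, Phys. Rev. C {\bf 93}, 044912 (2016).

\bibitem{GDM} M.~B.~Gay Ducati and S.~Martins, Phys. Rev. D {\bf 97}, 116013 (2018).

\bibitem{CGGM25} P.~E.~A.~da Costa, A.~V.~Giannini, V.~P.~Gon\c{c}alves and B.~D.~Moreira, Phys. Rev. D {\bf 112}, 034012 (2025).

\bibitem{CGGM} P.~E.~A.~da Costa, A.~V.~Giannini, V.~P.~Gon\c{c}alves and B.~D.~Moreira, arXiv:2605.12123.

\bibitem{KN} S.~R.~Klein and J.~Nystrand, Phys. Rev. Lett. {\bf 84}, 2330 (2000).

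\bibitem{Zha18} W.~Zha {\it et al.}, Phys. Rev. C {\bf 97}, 044910 (2018), arXiv:1705.01460.

\bibitem{Zha19} W.~Zha, L.~Ruan, Z.~Tang, Z.~Xu and S.~Yang, Phys. Rev. C {\bf 99}, 061901 (2019), arXiv:1810.10694.

\bibitem{Xing} H.~Xing, C.~Zhang, J.~Zhou and Y.-J.~Zhou, JHEP {\bf 10}, 064 (2020).

\bibitem{Zha21} W.~Zha {\it et al.}, Phys. Rev. D {\bf 103}, 033007 (2021).

\bibitem{MSS} H.~M\"antysaari, F.~Salazar and B.~Schenke, Phys. Rev. D {\bf 106}, 074019 (2022).

\bibitem{Wu} X.~Wu, X.~Li, Z.~Tang, P.~Wang and W.~Zha, Phys. Rev. Res. {\bf 4}, L042048 (2022); see also {\it Geometry-induced azimuthal anisotropy in coherent $J/\psi$ photoproduction}, arXiv:2511.17670.

\bibitem{CMSpol} CMS Collaboration, arXiv:2609.04376.

\bibitem{KMW} H.~Kowalski, L.~Motyka and G.~Watt, Phys. Rev. D {\bf 74}, 074016 (2006).

\bibitem{BKN} A.~J.~Baltz, S.~R.~Klein and J.~Nystrand, Phys. Rev. Lett. {\bf 89}, 012301 (2002).

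\bibitem{SS} W.~Sch\"afer and A.~Szczurek, Phys. Rev. D {\bf 76}, 094014 (2007).

\bibitem{DeVries} H.~De Vries, C.~W.~De Jager and C.~De Vries, Atom. Data Nucl. Data Tabl. {\bf 36}, 495 (1987).

\bibitem{Loizides} C.~Loizides, arXiv:2507.05853.

\bibitem{Das} S.~J.~Das, G.~Giacalone, P.-A.~Monard and J.-Y.~Ollitrault, Phys. Rev. C {\bf 97}, 014905 (2018).

\bibitem{Contreras} J.~G.~Contreras, Phys. Rev. C {\bf 96}, 015203 (2017).

\end{thebibliography}

\end{document}
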